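\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\laz}{\mathbb{L}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\iis}{\mathbf{i}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\fp}{[p]_{\Omega}}
\newcommand{\MGL}{\mathrm{MGL}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{Symmetric operations in Algebraic Cobordism via a ring of Witt type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of A.~Vishik's theorem on the existence and uniqueness of
Symmetric operations in Algebraic Cobordism, for all primes. The classification of unstable
operations is not used. The Symmetric operation appears as a coordinate of a ring homomorphism
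from $\Omega^*(X)$ to a ring resembling that of Witt vectors, and this homomorphism is built from
push-forwards along smooth divisors. Steenrod operations in the style of T.~tom Dieck are
read off from the same homomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

Complex cobordism carries, for each prime $p$, a Total Steenrod operation $St$, whose values are
Laurent series in a variable $t$. D.~Quillen \cite{Qu} discovered that $St(u)$ agrees with $u^p$
up to positive powers of $t$ and multiples of the series $\fp=(p\cdot_F t)/t$, where $F$ is the
universal formal group law. In the presence of $p$-torsion this does not tell us which multiple to
take. A.~Vishik \cite[Theorem 7.1]{Vi} proved that in the Algebraic Cobordism $\Omega^*$ of M.~Levine
and F.~Morel there is exactly one choice compatible with pull-backs. That is, there is a unique
operation $\Phi$, with values in polynomials in $t^{-1}$, for which
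$$
u^p-St(u)-\fp\cdot\Phi(u)
$$
involves only positive powers of $t$. This is the \emph{Symmetric operation}. It sees torsion
which is invisible to the Landweber--Novikov operations.

For $p=2$ the operation was first obtained geometrically \cite{so2}. The proof for all primes in
\cite{Vi} rests on two classification theorems. The one for multiplicative operations \cite{SU},
together with a determinantal computation of invariant power series, gives the divisibility.
The one for arbitrary operations \cite{PO} makes the quotient canonical. The second theorem is needed
because $\Phi$ is not additive, and its proof is an induction over all poly-operations at once,
using a discrete Taylor calculus.

Here we prove the theorem without either classification -- see Theorem \ref{SOp}. The idea is to
keep the quotient and the remainder as coordinates. For a ring $R$ over the Lazard ring, the triples
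$$
(u,\phi,h)\in R\times R[t^{-1}]\times tR[[t]]
$$
form a ring $W(R)$ in which $u$ and $u^p-\fp\phi+h$ add and multiply in the usual way, like the ghost
components of a Witt vector. What we need is a natural ring section of
$W(\Omega^*(X))\to\Omega^*(X)$, so the non-additivity has disappeared. Since $W$ is a functor on rings,
it inherits push-forwards along smooth divisors. We take the elements which can be reached from $1$
by such push-forwards and by descent along blow-ups, and show that they form the graph of a section.
The only relations to be checked come from the intersection of two divisors, and from the equality
$[0]=[\infty]$ on $\pp^1$.

Several ideas are borrowed. The induction on dimension through resolution of singularities, and the
pull-back formula for divisors with normal crossings, are from \cite{SU}.
Proposition \ref{detect} is a case of the uniqueness half of \cite[Theorem 5.1]{PO}, and we prove
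it directly. Proposition \ref{point} goes back to \cite{Qu}; the argument is J.~Lubin's quotient of a
formal group by a finite subgroup \cite{Lu}, and it replaces \cite[Section 5]{Vi}. Viewing a
divided operation as a ring section follows A.~Joyal's treatment of $\delta$-rings \cite{Jo}.
The ring $W$ and its use here appear to be new. Apart from the foundations \cite{LM} and resolution of
singularities, our one deep input is M.~Levine's comparison of $\Omega^*$ with $\MGL$, which is also an
input of \cite{SU}. Power operations on $\MGL$ can be built from motivic norms (see \cite{Ta}), but we
do not need them.

The plan is the following. Section \ref{AC} collects the facts about $\Omega^*$ that we use.
Section \ref{Op} shows that operations are detected on products of projective spaces.
Section \ref{Witt} introduces $W$, and Section \ref{Div} its push-forwards. In Section \ref{Sp} we
construct the section, and obtain from it the Symmetric operations and the Steenrod operations of
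tom Dieck type.

\section{Algebraic Cobordism with supports}
\label{AC}

\subsection{Basic facts}

The base field $k$ has characteristic zero, and \emph{variety} means smooth quasi-projective
$k$-scheme. We use freely the standard properties of $\Omega^*$ from \cite{LM}: transversal base change,
the projection, excess intersection and projective bundle formulas, homotopy invariance, and the right exact
localization sequence. First Chern classes are nilpotent and obey the universal formal group law
$F(x,y)=x+_Fy=\sum a_{ij}x^iy^j$, whose coefficients generate the Lazard ring $\laz$. This ring has no torsion.

For a closed subset $Z\subset X$, put $\Omega^*_Z(X)=\MGL^{2*,*}_Z(X)$. As for any oriented motivic ring
spectrum (see \cite{Le1}), these groups have pull-backs
$\Omega^*_Z(X)\to\Omega^*_{Z'}(Y)$ for $f:Y\to X$ with $f^{-1}(Z)\subset Z'$. They satisfy homotopy invariance and
Nisnevich excision, and fit into natural long exact localization sequences. A smooth divisor $d:D\to X$
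has a push-forward $d_*$ with values in $\Omega^*_D(X)$, satisfying base change and the projection formula.
We put $[D]=d_*(1)$, and often enlarge or forget supports without changing the notation.

The following is proved in \cite[Theorem 3.1, Lemma 4.3, Lemma 5.5]{Le2}. The Hopkins--Morel spectral
sequence assumed there was established in \cite{Ho}.

\begin{thm}[Levine]
\label{Lev}
\
\begin{itemize}
\item[$(1)$] $\Omega^*=\MGL^{2*,*}$ as oriented theories, and $\Omega^*_Z(X)$ is identified with the
Levine--Morel group $\Omega_*(Z)$, compatibly with push-forwards.
\item[$(2)$] For connected $X$ we have $\MGL^{2*,*}(k(X))=\laz$. The $\laz$-module $\MGL^{2*-1,*}(k(X))$ is
generated by the pull-backs of one class $\psi\in\MGL^{1,1}(\mathbb{G}_m)$ along the elements of $k(X)^{\times}$.
\item[$(3)$] Let $D\subset X$ be a smooth divisor, and let $f:Y\to X$ be such that $f^*D=\sum m_jE_j$ is a divisor
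whose support $E$ has strict normal crossings. Then
$$
f^*[D]=m_1\cdot_F[E_1]+_F\dots+_Fm_n\cdot_F[E_n]\in\Omega^*_E(Y).
$$
\end{itemize}
\end{thm}

In $(3)$, both sides are the first Chern class with supports of $\co(f^*D)$. The products are taken in
$\Omega^*_E(Y)$, a commutative $\Omega^*(Y)$-algebra without unit. In this algebra $xy=\ov{x}y$, where $\ov{x}$ is
the image of $x$ in $\Omega^*(Y)$.

Excision allows us to treat a divisor as a retract.

\begin{lem}
\label{retract}
For a smooth divisor $D\subset X$ there is a smooth map $X'\to X$ such that the preimage of $D$ is a retract
of $X'$, and such that for every $f:Y\to X$ the pull-back to $Y\times_XX'$ is bijective on cobordism with
supports in $f^{-1}(D)$.
\end{lem}

\begin{proof}
Passing to an affine vector bundle torsor (Jouanolou's trick), we may assume that $X$ is closed in $\aaa^m$.
Split the normal bundle $N$ of $D$ in $\aaa^m$ off the trivial bundle $D\times\aaa^m$. The addition map
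$N\to\aaa^m$ is \'etale along the zero section. So, on some neighbourhood $N^{\circ}$ of the zero section,
it is \'etale and the preimage of $D$ is that section. Then $X'=N^{\circ}\times_{\aaa^m}X$ is a Nisnevich
neighbourhood of $D$, and it retracts to $D$ through $N$.
\end{proof}

\subsection{Modifications}

A \emph{modification} of a connected variety is a composition of blow-ups in smooth, connected, nowhere dense
centres. By Hironaka \cite{Hi}, on a suitable modification any given proper closed subset becomes a divisor with
strict normal crossings (an \emph{snc divisor}), and any given rational section of a projective morphism becomes
regular. In particular, given $f:Y\to X$ and a modification $X'\to X$, the map $f$ lifts to $X'$ after a
modification of $Y$. Indeed, the generic point of $Y$ lifts, since the fibres of each blow-up are projective spaces.

The components of an snc divisor $E$ are denoted $e_j:E_j\to X$, and $e_{jl}$ is the embedding
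$E_j\cap E_l\to E_j$.

\begin{prop}
\label{geom}
Let $X$ be connected.
\begin{itemize}
\item[$(1)$] For an snc divisor $E$, the map $\sum(e_j)_*:\bigoplus\Omega^*(E_j)\to\Omega^*_E(X)$ is onto. If
$(v_j)$ is in its kernel, then $v_j=\sum_{l\neq j}(e_{jl})_*v_{jl}$ for some $v_{jl}=-v_{lj}\in\Omega^*(E_j\cap E_l)$.
\item[$(2)$] Any finitely many elements of $\Omega^*(X)$ take the form $\lambda+\sum(e_j)_*v_j$, $\lambda\in\laz$,
for some snc divisor on some modification.
\item[$(3)$] Let $Z\neq X$, and let $v\in\Omega^*_Z(X)$ vanish in $\Omega^*(X)$. Then there are a modification
$\pi:X'\to X$, an snc divisor $E\supset\pi^{-1}(Z)$, elements $\lambda_s\in\laz$, and maps $g_s:X'\to\pp^1$ with
$g_s^{-1}\{0,\infty\}\subset E$, such that
$$
\pi^*v=\sum\nolimits_s\lambda_s\cdot g_s^*([0]-[\infty])\in\Omega^*_E(X').
$$
\item[$(4)$] For a modification $\pi$, the map $\pi^*$ is split injective. If $\pi$ is a single blow-up, with
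exceptional divisor $q:E\to C$, then the image of $\pi^*$ consists of the classes whose restriction to $E$ lies in
$q^*\Omega^*(C)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Each generator and each defining relation of $\Omega_*(E)$ is pushed forward from an irreducible variety
\cite[Section 2.4]{LM}. This variety maps to some $E_j$. If it also maps to $E_l$, then it maps to $E_j\cap E_l$.

(2) By Theorem \ref{Lev}(2), each element is a constant plus a class supported on a proper closed subset. Make the
union of these subsets an snc divisor and apply (1).

(3) We have $v=\partial\alpha$, with $\alpha\in\MGL^{2*-1,*}(X\setminus Z)$. On a smaller open set $U$, the class $\alpha$ is
an $\laz$-linear combination of classes $g_s^*\psi$, with $g_s:U\to\mathbb{G}_m$. Choose $\pi$ so that the $g_s$ extend to maps
to $\pp^1$, and $E=\pi^{-1}(X\setminus U)$ is an snc divisor. Then $\pi^*v$ is the same combination of the
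$g_s^*\partial\psi$. Finally, $\partial\psi\in\laz\cdot[0]\oplus\laz\cdot[\infty]$ vanishes in $\Omega^*(\pp^1)$, so it is a multiple
of $[0]-[\infty]$.

(4) We have $\pi_*\pi^*u=\pi_*(1)u$, and $\pi_*(1)-1$ is nilpotent, being supported in positive codimension.
For a single blow-up, let $N$ be the normal bundle of $i:C\to X$, of rank $r$, and let $\xi=c_1(\co(E)|_E)$. By
localization, any class can be written as $a=\pi^*a_0+e_*y$, where $e$ is the embedding of $E$. The excess
intersection formula reads $\pi^*i_*(b)=e_*(\eta\cdot q^*b)$, where $\eta=c_{r-1}(q^*N/\co(E)|_E)$. By the Whitney formula,
$1,\xi,\dots,\xi^{r-2},\eta$ is a basis of $\Omega^*(E)$ over $\Omega^*(C)$. So, changing $a_0$, we can take $y$ in the
span of $1,\dots,\xi^{r-2}$. If $a|_E$ comes from $C$, then so does $e^*e_*y=\xi y$, which forces $y=0$.
\end{proof}

\section{Operations}
\label{Op}

\subsection{The Steenrod operation of Quillen}

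An \emph{operation} is a family of maps of sets, indexed by varieties and commuting with pull-backs. It is
\emph{multiplicative} if these maps are ring homomorphisms.

Fix a prime $p$ and integers $\ov{i}=\{i_1,\dots,i_{p-1}\}$ representing the non-zero residues modulo $p$. Let $\iis$ be
their product, and put
$$
\Lambda=\laz[\iis^{-1}],\qquad A(X)=\Omega^*(X)[\iis^{-1}],\qquad A_Z(X)=\Omega^*_Z(X)[\iis^{-1}].
$$
The results of Section \ref{AC} remain true for $A$. We write $R((t))$ for $R[[t]][t^{-1}]$, and set
$$
\fp=\frac{p\cdot_Ft}{t}=p+\dots,\qquad \gamma(x)=x\prod_{j=1}^{p-1}(x+_Fi_j\cdot_Ft).
$$
Note that $\gamma(x)\equiv x^p$ modulo $t$, and that the coefficient of $x$ in $\gamma$ is invertible in $\Lambda((t))$.
The operation $St=St(\ov{i}):\Omega^*(X)\to A(X)((t))$ is the multiplicative operation with
$St(c_1(\cl))=\gamma(c_1(\cl))$ for line bundles $\cl$ (see \cite{Qu}, \cite[Section 4]{Vi}). On a point it extends to
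the ring homomorphism $St:\Lambda\to\Lambda((t))$ determined by
\begin{equation}
\label{St}
\gamma(x+_Fy)=\sum St(a_{ij})\,\gamma(x)^i\gamma(y)^j.
\end{equation}

\subsection{Detection on products of projective spaces}

Let $B(X)$ be obtained from $\Omega^*(X)$ by a right exact additive functor on $\laz$-modules. The cases we need are
$A(X)[t^{-1}]$, $A(X)((t))$ and $\Omega^*(X)[[t]]/(\fp)$. Then $B$ inherits push-forwards, base change, homotopy
invariance, the right exact localization sequence, and the injectivity of pull-backs to modifications.

\begin{prop}
\label{detect}
An operation $G$ from $\Omega^*$, or from one $\Omega^n$, to $B$ which vanishes on all products of projective spaces
is zero.
\end{prop}

\begin{proof}
We show, by induction on the dimension of a connected $X$, that $G$ vanishes on $X\times P$ for all such products $P$.
Apply the projective bundle formula and Proposition \ref{geom}(2). After a modification of $X$, a class on $X\times P$
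is the sum of a class pulled back from $P$, on which $G$ vanishes, and of push-forwards from varieties $D\times P$,
where $d:D\to X$ is a smooth divisor. So it is enough to prove that $G(u+d_*v)=G(u)$ for all $u$ and $v$. We omit the
factor $P$ and the obvious pull-backs from the notation.

Let $M$ be the blow-up of $X\times\aaa^1$ in $D\times 0$, and $j:D\times\aaa^1\to M$ the strict transform. The class
$G(u+j_*v)-G(u)\in B(M)$ vanishes off $D\times\aaa^1$. Hence it equals $j_*b$ for some $b\in B(D)$. Restricting to
$X\times 1$, we get $G(u+d_*v)-G(u)=d_*b$.

The exceptional divisor $q:Q\to D$ meets $D\times\aaa^1$ transversally in a section $s$. Restricting to $Q$, we get
$$
s_*b=G\big(q^*(u|_D)+q^*v\cdot c_1(\co(s(D)))\big)-G\big(q^*(u|_D)\big).
$$
Any line bundle on $Q$ is a ratio of two very ample ones. So both arguments of $G$ are pulled back from
$D\times\pp^m\times\pp^m$, for some $m$, and $G$ vanishes there by induction. Thus $b=q_*s_*b=0$.
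\end{proof}

\section{A ring of Witt type}
\label{Witt}

\subsection{Divisibility on a point}

\begin{prop}
\label{point}
For all $i,j$, we have $St(a_{ij})-a_{ij}^p\in\fp\Lambda((t))+t\Lambda[[t]]$.
\end{prop}

\begin{proof}
Let $S=\Lambda[[t]]/(\fp)$. Since $\Lambda$ has no $p$-torsion, $t$ is not a zero divisor in $S$, and $S$ is $t$-adically
complete. Also $S/t=\Lambda/p$. So the elements $x_i=i\cdot_Ft\in S$, for $i\in\mathbb{Z}/p$, are well defined, and their
differences are unit multiples of $t$. Over $S$, the series $\gamma(x)=\prod_i(x-_Fx_i)$ is a unit multiple of
$\prod_i(x-x_i)$. It is invariant under $x\mapsto x+_Ft$, and its lowest coefficient is not a zero divisor.

Let $C$ be $S$ or $S[[y]]$, and let $f\in C[[x]]$ be invariant. Then $f-f(0)$ vanishes at all the $x_i$. Dividing
successively by the $x-x_i$, we get $f=f(0)+\gamma\cdot f_1$, and $f_1$ is again invariant. By iteration, $f$ is a power
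series in $\gamma(x)$ over $C$, in a unique way. Apply this to $\gamma(x+_Fy)$, first in $x$, and then to the resulting
coefficients, which are invariant in $y$ by uniqueness. We obtain
$$
\gamma(x+_Fy)=\sum b_{ij}\,\gamma(x)^i\gamma(y)^j,\qquad b_{ij}\in S.
$$
Comparison with (\ref{St}) gives $b_{ij}=St(a_{ij})$ in $S[t^{-1}]=\Lambda((t))/(\fp)$. Modulo $t$ the identity reads
$F(x,y)^p=\sum b_{ij}x^{pi}y^{pj}$ over $\Lambda/p$. Hence $b_{ij}\equiv a_{ij}^p$ modulo $t$.
\end{proof}

\subsection{The functor $W$}

For a commutative $\Lambda$-algebra $R$, put
$$
W(R)=R\times R[t^{-1}]\times tR[[t]].
$$
Homomorphisms act on $W$ coefficientwise. For $w=(u,\phi,h)$, put
$$
|w|=u,\qquad st(w)=u^p-\fp\cdot\phi+h\in R((t)).
$$

\begin{prop}
\label{ring}
The set $W(R)$ is naturally a commutative $\Lambda$-algebra, in such a way that $w\mapsto|w|$ and $st$ are ring
homomorphisms, with $|\lambda|=\lambda$ and $st(\lambda)=St(\lambda)$ for $\lambda\in\Lambda$. If $R$ has no $p$-torsion, then $w$
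is determined by $|w|$ and $st(w)$.
\end{prop}

\begin{proof}
Suppose that $R$ has no $p$-torsion. Then
$$
J:=\fp R((t))+tR[[t]]=\fp R[t^{-1}]\oplus tR[[t]],
$$
since the lowest coefficient of $\fp\phi$ is $p$ times that of $\phi$. So $w\mapsto(|w|,st(w))$ identifies $W(R)$ with the set
of pairs $(u,s)$ such that $s-u^p\in J$. Now $J$ is an ideal of the ring $\fp R((t))+R[[t]]$, and $p\in J$. Hence these
pairs form a subring of $R\times R((t))$.

For arbitrary $R$ we argue as for Witt vectors. Finitely many elements of $W(R)$, with poles of order at most $n$, are the
images of generic such elements over a polynomial ring over $\Lambda$. We define their sums and products by specializing
the generic ones. This is natural and independent of $n$, and the required identities hold because they hold generically.

Finally, $(\lambda,St(\lambda))$ belongs to the subring $W(\Lambda)$ for $\lambda=a_{ij}$ by Proposition \ref{point}, and for
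$\lambda=\iis^{-1}$ by Fermat's little theorem. These elements generate $\Lambda$, so we get a homomorphism
$\Lambda\to W(\Lambda)$.
\end{proof}

For an algebra $I$ without unit, let $W(I)$ be the kernel of $W(\Lambda\oplus I)\to W(\Lambda)$. It consists of the triples
with coefficients in $I$. If $I$ is an ideal of $R$, then $W(I)$ is an ideal of $W(R)$.

If $x$ is a nilpotent element, or a variable of a power series ring, put
$$
\tau(x)=(x,\,0,\,\gamma(x)-x^p),\qquad\text{so that}\quad st(\tau(x))=\gamma(x).
$$
For nilpotent $x$ and $y$, the elements $\tau(x)$ and $\tau(y)$ are nilpotent, and
\begin{equation}
\label{tau}
\tau(x+_Fy)=\tau(x)+_F\tau(y).
\end{equation}
Indeed, it is enough to check this over the torsion-free ring $\Lambda[x,y]/(x^n,y^n)$. There we can apply $|\cdot|$ and
$st$, and use (\ref{St}).

\section{Push-forward along a divisor}
\label{Div}

Write $W(X)=W(A(X))$ and $W_Z(X)=W(A_Z(X))$. Let $d:D\to X$ be a smooth divisor, and $c$ the first Chern class of its
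normal bundle. Since $d_*(a)d_*(b)=d_*(cab)$, the map
$$
\rho:zA(D)[[z]]\to A_D(X),\qquad z\cdot g(z)\mapsto d_*(g(c)),
$$
is a homomorphism of $\Lambda$-algebras without unit. For $w\in W(D)$, the product $\tau(z)\cdot w$ lies in the ideal
$W(zA(D)[[z]])$ of $W(A(D)[[z]])$.

\begin{defi}
The push-forward $d_!:W(D)\to W_D(X)$ is given by $d_!(w)=W(\rho)(\tau(z)\cdot w)$.
\end{defi}

This map is $\Lambda$-linear, commutes with smooth pull-backs, and satisfies $|d_!(w)|=d_*|w|$.

For $Z\supset D$, consider the ring $R=A(X)\oplus A_Z(X)$. It maps to $A(D)$, by forgetting supports and restricting. By the
projection formula, the composition $zR[[z]]\to zA(D)[[z]]\to A_Z(X)$ is the evaluation at $z=[D]$. Applying $W$, we get
\begin{equation}
\label{res}
d_!(y|_D)=\tau([D])\cdot y\qquad\text{for } y\in W(R).
\end{equation}
In particular, $d_!(1)=\tau([D])$.

Let $f:Y\to X$ be a map with $Y$ connected. If $f(Y)\not\subset D$, then $f^*D$ has its usual meaning. If $f(Y)\subset D$, we let
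$f^*D$ stand for any divisor with line bundle $f^*\co(D)$. In both cases, the components of $f^*D$ map to $D$.

\begin{prop}
\label{push}
\
\begin{itemize}
\item[$(1)$] For $w\in W(D)$ and $w'\in W(X)$, we have $d_!(w)\cdot w'=d_!(w\cdot d^*w')$.
\item[$(2)$] Suppose that the support of $f^*D$ is an snc divisor, with components $E_j$ and induced maps $f_j:E_j\to D$. Then
$$
f^*d_!(w)=\sum\nolimits_j(e_j)_!(\varepsilon_j\cdot f_j^*w)\in W_{f^{-1}(D)}(Y),
$$
where $\varepsilon_j\in W(E_j)$ is a polynomial over $\Lambda$ in elements of the form $\tau(c_1(\cl))$.
\item[$(3)$] Let $D_1$ and $D_2$ be transversal smooth divisors, $C=D_1\cap D_2$, and $b_i:C\to D_i$ the embeddings. Then
$(d_1)_!(b_1)_!=(d_2)_!(b_2)_!$ as maps $W(C)\to W(X)$.
\end{itemize}
\end{prop}

\begin{proof}
For (1) and (2), Lemma \ref{retract} lets us assume that there is a retraction $r:X\to D$. Then $w=d^*r^*w$, and
$d_!(w)=\tau([D])\cdot r^*w$ by (\ref{res}). By (\ref{res}) again, both sides of (1) equal $\tau([D])\cdot r^*w\cdot w'$.

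(2) Let $f^*D=\sum m_jE_j$. The class $f^*[D]$ is the formal sum of the $m_j\cdot_F[E_j]$. This is Theorem \ref{Lev}(3) if
$f(Y)\not\subset D$, and the formal group law for $c_1$ otherwise. Write the formal sum of the $m_j\cdot_Fz_j$ as
$\sum z_jF_j(z_1,\dots,z_n)$. Then (\ref{tau}) gives
$$
f^*d_!(w)=\sum\nolimits_j\tau([E_j])\cdot F_j\big(\tau([E_1]),\dots,\tau([E_n])\big)\cdot f^*r^*w .
$$
Apply (\ref{res}) to each $E_j$. On $E_j$, the class $[E_l]$ restricts to $c_1(\co(E_l)|_{E_j})$, and $f^*r^*w$ restricts to $f_j^*w$.

(3) Let $I=z_2A(C)[[z_2]]$. The homomorphism $I\to A(D_1)$ defining $(b_1)_!$ extends to
$(\Lambda\oplus I)[[z_1]]\to A(D_1)[[z_1]]$. This extension takes $\tau(z_1)\tau(z_2)w$ to $\tau(z_1)\cdot(b_1)_!(w)$. So
$(d_1)_!(b_1)_!(w)$ is obtained from $\tau(z_1)\tau(z_2)w\in W(z_1z_2A(C)[[z_1,z_2]])$ by applying to all coefficients the map
$$
z_1z_2\cdot g(z_1,z_2)\mapsto(C\to X)_*\,g\big(c_1(\co(D_1)|_C),c_1(\co(D_2)|_C)\big).
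$$
This description is symmetric in $D_1$ and $D_2$.
\end{proof}

\section{Symmetric operations for all primes}
\label{Sp}

\subsection{Admissible elements}

We define subsets $\Gamma(X)\subset W(X)$ of \emph{admissible} elements by induction on the dimension.

\begin{defi}
Let $X$ be connected. An element of $W(X)$ is \emph{elementary} if it is a finite sum
$$
\lambda+\sum\nolimits_i(d_i)_!(w_i),
$$
where $\lambda\in\Lambda$, the $d_i:D_i\to X$ are smooth divisors, and $w_i\in\Gamma(D_i)$. It is \emph{admissible} if its
pull-back to some modification is elementary. For arbitrary $X$, an element is admissible if it is so on each component.
\end{defi}

\begin{prop}
\label{sub}
$\Gamma(X)$ is a $\Lambda$-subalgebra of $W(X)$. It contains all the $\tau(c_1(\cl))$, and $\Gamma$ is stable under pull-backs.
\end{prop}

\begin{proof}
Assume this for varieties of dimension less than $n$ and for maps between them. Let $f:Y\to X$ be a map of connected varieties of
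dimension at most $n$, and let $w,w'\in\Gamma(X)$. After a modification of $Y$, the map $f$ lifts to modifications of $X$ on which $w$,
respectively $w'$, is elementary. After a further one, the pull-backs of all the divisors involved are supported on one snc divisor.
By Proposition \ref{push}(2) and the inductive assumption, $f^*w$ and $f^*w'$ are now both elementary.

This proves the stability under pull-backs. For $f=id$ it shows that $w$ and $w'$ are elementary on a common modification. There,
their $\Lambda$-linear combinations are elementary. So is their product, by Proposition \ref{push}(1), since $d_i^*w'$ is admissible.
Finally, by Bertini's theorem $\cl=\co(D_1-D_2)$ with $D_1$ and $D_2$ smooth. So
$\tau(c_1(\cl))=(d_1)_!(1)-_F(d_2)_!(1)$ by (\ref{tau}), and this is admissible.
\end{proof}

\begin{thm}
\label{graph}
The homomorphism $\Gamma(X)\to A(X)$, $w\mapsto|w|$, is bijective.
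\end{thm}

\begin{proof}
Let $X$ be connected, and assume the statement in smaller dimensions.

\emph{Surjectivity.} Let $u\in A(X)$. On some modification, $u$ becomes $\lambda+\sum(e_j)_*v_j$. Lifting each $v_j$ to
$\Gamma(E_j)$, we get an admissible lift of $u$ on this modification. We descend it one blow-up at a time.

So let $\pi:X'\to X$ be a blow-up with exceptional divisor $q:E\to C$, and let $w'\in\Gamma(X')$ lift $\pi^*u$. Let
$w_C\in\Gamma(C)$ lift $u|_C$. Then $w'|_E$ and $q^*w_C$ are admissible lifts of the same class, so they coincide by induction.
Proposition \ref{geom}(4), applied to each coefficient of $w'$, gives $w'=\pi^*w$ with $w\in W(X)$ and $|w|=u$. The element $w$ is
admissible by definition.

\emph{Injectivity.} Let $w\in\Gamma(X)$ and $|w|=0$. Since pull-backs to modifications are injective, we may assume that
$w=\lambda+\sum(d_i)_!(w_i)$ is elementary. Restriction to the generic point gives $\lambda=0$. Let $Z=\bigcup D_i$, and let
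$\widetilde{w}$ be the sum $\sum(d_i)_!(w_i)$ taken in $W_Z(X)$. Apply Proposition \ref{geom}(3) to $v=|\widetilde{w}|$, and, in its
notation, put
$$
y=\pi^*\widetilde{w}-\sum\nolimits_s\lambda_s\cdot g_s^*\big(\tau([0])-\tau([\infty])\big)\in W_E(X').
$$
Then $|y|=0$ in $A_E(X')$. The image of $y$ in $W(X')$ is $\pi^*w$, because $[0]=[\infty]$ in $A(\pp^1)$.

The elements $\tau([0])$ and $\tau([\infty])$ are push-forwards of $1$. So Propositions \ref{push}(2) and \ref{sub} give
$y=\sum(e_j)_!(y_j)$, with $y_j\in\Gamma(E_j)$. By Proposition \ref{geom}(1), $|y_j|=\sum_{l\neq j}(e_{jl})_*v_{jl}$ with
$v_{jl}=-v_{lj}$. Let $y_{jl}=-y_{lj}\in\Gamma(E_j\cap E_l)$ be the lift of $v_{jl}$. Then $y_j$ and $\sum_{l\neq j}(e_{jl})_!(y_{jl})$
are admissible lifts of the same class on $E_j$, so they coincide by induction. Hence, by Proposition \ref{push}(3),
$$
\pi^*w=\sum_{j<l}\Big((e_j)_!(e_{jl})_!(y_{jl})-(e_l)_!(e_{lj})_!(y_{jl})\Big)=0 .
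$$
Thus $w=0$.
\end{proof}

\subsection{Construction}

Let $\Theta:A(X)\to W(X)$ be the inverse of the bijection of Theorem \ref{graph}. By Proposition \ref{sub}, it is a homomorphism of
$\Lambda$-algebras, it commutes with pull-backs, and $\Theta(c_1(\cl))=\tau(c_1(\cl))$.

\begin{thm}[{\cite[Theorem 7.1]{Vi}}]
\label{SOp}
For every prime $p$ and every choice of $\ov{i}$, there is exactly one operation
$\Phi(\ov{i}):\Omega^*\to\Omega^*[\iis^{-1}][t^{-1}]$ such that
$$
u^p-St(\ov{i})(u)-\fp\cdot\Phi(\ov{i})(u)\in t\,\Omega^*(X)[\iis^{-1}][[t]]
$$
for all $X$ and all $u\in\Omega^*(X)$. The uniqueness also holds on each $\Omega^n$ separately.
\end{thm}

\begin{proof}
Write $\Theta(u)=(u,\Phi(u),h(u))$. Then $\Phi$ is an operation, and $\Phi(0)=0$. The multiplicative operations $st\circ\Theta$ and $St$
agree on $\laz$ and on first Chern classes. So they agree on products of projective spaces, and hence everywhere, by
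Proposition \ref{detect}. This means that $u^p-St(u)-\fp\cdot\Phi(u)=-h(u)$, as required.

If $\Phi'$ is another such operation, then $\fp\cdot(\Phi-\Phi')$ involves only positive powers of $t$. On a product of projective spaces
$A$ has no $p$-torsion, so $\Phi=\Phi'$ there. By Proposition \ref{detect}, $\Phi=\Phi'$.
\end{proof}

\subsection{Steenrod operations of tom Dieck type}

The algebraic counterpart of the operation of \cite{tD} comes from the other two coordinates of $\Theta$.

\begin{thm}[{\cite[Theorem 6.4]{Vi}}]
There is exactly one multiplicative operation $Sq:\Omega^*\to\Omega^*[[t]]/(\fp)$ with $Sq(c_1(\cl))=\gamma(c_1(\cl))$ for all line
bundles $\cl$.
\end{thm}

\begin{proof}
The map $W(R)\to R[[t]]/(\fp)$, $(u,\phi,h)\mapsto u^p+h$, is a ring homomorphism. It is enough to check this when $R$ has no
$p$-torsion. In that case the target embeds in $R((t))/(\fp)$, and the map becomes $st$. Composing with $\Theta$, we get a multiplicative
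operation with values in $A(X)[[t]]/(\fp)$, which sends $c_1(\cl)$ to $\gamma(c_1(\cl))$.

The kernel and the cokernel of $\Omega^*(X)\to A(X)$ are uniquely $p$-divisible, so $\fp$ acts bijectively on power series over them.
Therefore $A(X)[[t]]/(\fp)=\Omega^*(X)[[t]]/(\fp)$, which gives the existence.

Any such operation satisfies $\gamma(x+_Fy)=\sum Sq(a_{ij})\gamma(x)^i\gamma(y)^j$. This determines it on $\laz$, since the lowest coefficient
of $\gamma$ is not a zero divisor in $\laz[[t]]/(\fp)$. So it is determined on products of projective spaces, and Proposition \ref{detect}
applies.
\end{proof}

\end{document}
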